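\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Loops in SU(2), Riemann Surfaces, and Bezout's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basor and Pickrell proved a triangular factorization theorem for $\SU(2)$-valued multiloops on the boundary of a compact Riemann surface. We give a short proof, for smooth and for H\"older multiloops, which uses no operator theory. One row of the multiloop is holomorphic. We complete it to a holomorphic matrix of determinant one, and what remains is the additive splitting of a single scalar function. We also give short proofs of their theorems on semistability and on spin Toeplitz determinants.
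\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected Riemann surface with boundary $S\neq\varnothing$ and interior $\Sigma^0$. Gluing $\Sigma$ to its mirror image $\Sigma^*$ along $S$ gives the double $\hS$, with its reflection $R$. Fix a point $(0)\in\Sigma^0$ and put $(\infty)=R((0))$. For a scalar or matrix function $f$, let $f^*$ be the conjugate transpose of $f\circ R$; on $S$ this is the pointwise adjoint. The model to keep in mind, called the classical case, is the closed unit disk $D$ with $(0)=0$.

Throughout, $s$ is either $\infty$ or a positive number which is not an integer. Let $\A$ be the algebra of continuous functions on $\Sigma$ which are holomorphic in $\Sigma^0$ and have boundary values in $C^s(S)$. Let $\A_0$ consist of those which vanish at $(0)$. We identify these functions with their boundary values.

Following Krichever and Novikov \cite{KN}, let $dk$ be the meromorphic differential on $\hS$ which has imaginary periods and whose only poles are simple ones at $(0)$ and $(\infty)$, with residues $1$ and $-1$. Put
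\[
Z=\{\omega/dk:\ \omega\text{ a holomorphic differential on }\hS\}.
\]
The zero modes of \cite{BP} are the elements of $\C\oplus Z$. We group the constants with the holomorphic functions, so that the linear triangular factorization, proved in Section~\ref{LTF}, reads
\begin{equation}\label{split}
C^s(S)=\A_0^*\oplus Z\oplus\A .
\end{equation}

A strictly equivariant function is a holomorphic map $\mathfrak z$ from $\hS$ to the Riemann sphere with $\mathfrak z^*=1/\mathfrak z$ and $\mathfrak z(\Sigma)\subset D$. We write $\mathbf a(\zeta)=(1+|\zeta|^2)^{-1/2}$. The main theorem of Basor and Pickrell \cite{BP} is the following.

\begin{Theorem}\label{main}
For $k_1\in C^s(S,\SU(2))$, consider these conditions.
\begin{enumerate}
\item[\rm(I.1)] $k_1=\mat{a}{b}{-b^*}{a^*}$, where $a,b\in\A$ have no common zero in $\Sigma$ and $a((0))>0$.
\item[\rm(I.2)] There are a rapidly decreasing sequence $(\eta_n)_{n\ge0}$ and a strictly equivariant $\mathfrak z$ vanishing at $(0)$ such that
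\[
k_1=\lim_{n\to\infty}\mathbf a(\eta_n)\mat{1}{-\bar\eta_n\mathfrak z^n}{\eta_n\mathfrak z^{-n}}{1}\cdots\mathbf a(\eta_0)\mat{1}{-\bar\eta_0}{\eta_0}{1}.
\]
\item[\rm(I.3)] There are $y\in\A$, $y_0\in Z$, a constant $a_1>0$, and $u_1\in\SL(2,\A)$, unipotent upper triangular at $(0)$, such that
\[
k_1=\mat{1}{0}{y^*+y_0}{1}\mat{a_1}{0}{0}{a_1^{-1}}u_1 .
\]
\end{enumerate}
For $k_2\in C^s(S,\SU(2))$, consider these conditions.
\begin{enumerate}
\item[\rm(II.1)] $k_2=\mat{d^*}{-c^*}{c}{d}$, where $c,d\in\A$ have no common zero in $\Sigma$, $c((0))=0$ and $d((0))>0$.
\item[\rm(II.2)] There are a rapidly decreasing sequence $(\zeta_n)_{n\ge1}$ and a strictly equivariant $\mathfrak z$ vanishing at $(0)$ such that
\[
k_2=\lim_{n\to\infty}\mathbf a(\zeta_n)\mat{1}{\zeta_n\mathfrak z^{-n}}{-\bar\zeta_n\mathfrak z^n}{1}\cdots\mathbf a(\zeta_1)\mat{1}{\zeta_1\mathfrak z^{-1}}{-\bar\zeta_1\mathfrak z}{1}.
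\]
\item[\rm(II.3)] There are $x\in\A_0$, $x_0\in Z$, a constant $a_2>0$, and $u_2\in\SL(2,\A)$, unipotent upper triangular at $(0)$, such that
\[
k_2=\mat{1}{x^*+x_0}{0}{1}\mat{a_2}{0}{0}{a_2^{-1}}u_2 .
\]
\end{enumerate}
In each family the first and third conditions are equivalent, and the factorization in the third is unique. The second condition implies the other two, with $y_0=0$ and $x_0=0$, respectively.
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item[(a)] The case $s=\infty$ is \cite[Theorem~1.1]{BP}. The H\"older case and the uniqueness statement are \cite[Theorem~3.1]{BP}.
\item[(b)] Nothing is lost by taking the zero modes in $Z$. A constant added to $x_0$ can be absorbed by $u_2$, and a constant added to $y_0$ can be absorbed by $y^*$. As in \cite{P}, we let $y$ have a constant term. This is needed for the assertion $y_0=0$, as the single factor with $n=0$ in (I.2) shows.
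\end{enumerate}
\end{Remark}

The substance of the theorem is that (II.1) implies (II.3). The proof in \cite{BP} follows Pickrell's argument for the disk \cite{P}. It sets up a Toeplitz system for $x^*+x_0$, uses Fredholm theory to see that the range is closed, computes the kernel of the adjoint, and checks by residues that the data are orthogonal to this kernel. It also needs a lemma on products of zero modes with holomorphic functions, and H\"older estimates for a Hilbert transform on $\Sigma$ to recover regularity. The assertions about root subgroup factorizations are deduced from the theorem for the disk.

Here we solve $pd-qc=1$ with $p,q\in\A$, which only requires the removal of finitely many poles. Two matrices of determinant one with the same second row differ by a unipotent factor, so
\[
k_2=\mat{1}{f}{0}{1}\mat{p}{q}{c}{d}.
\]
Splitting $f$ according to \eqref{split} gives (II.3). The Toeplitz system and the auxiliary results just listed are not needed, and we do not assume the theorem for the disk. Apart from textbook facts about Riemann surfaces, we use only the Stone--Weierstrass theorem and Privalov's theorem on conjugate functions. For $s=\infty$ the latter is just the rapid decay of Fourier coefficients.

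The ingredients have a history. Triangularizing a $2\times2$ symbol by means of a Bezout identity is a known device in Wiener--Hopf theory on the line, where the identity is supplied by a corona theorem; see \cite[Section~22.1]{BKS} and \cite{CDKS}. This is the closest precedent for our argument. For unitary matrix functions of the present type on the circle, see also \cite{JL,EJL}. The solvability of Bezout's identity for continuous data goes back to Arens \cite{Arens}, and elementary proofs for planar sets are given in \cite{MR}. The splitting \eqref{split} is a smooth version of a classical decomposition of $L^2$ of harmonic measure \cite{Fisher,Heins}. We prove both facts in the form needed. The theorems in this paper are due to Basor and Pickrell, and our contribution is the shorter route to them.

A smooth map $g\colon S\to\SL(2,\C)$, used as a transition function, defines a holomorphic bundle $E(g)$ on $\hS$. The second result of \cite{BP} concerns this bundle.

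\begin{Theorem}\label{semistable}
Let $s=\infty$, let $k_1$ and $k_2$ satisfy {\rm(I.1)} and {\rm(II.1)}, let $\chi\in C^\infty(S,i\mathbb R)$, and put
\begin{equation}\label{g}
g=k_1^*\diag(e^{\chi},e^{-\chi})\,k_2 .
\end{equation}
Then $E(g)$ is semistable, and the associated rank two bundle has a line subbundle which carries an antiholomorphic involution covering $R$.
\end{Theorem}

In \cite{BP} this is derived from Theorem~\ref{main}. We will instead read off the subbundle from the entries of $k_1$ and $k_2$.

\subsection{Spin Toeplitz operators}

Choose a spin structure on $\Sigma$ for which $\bar\partial$ on the spinors of the double is invertible. Let $P$ be the orthogonal projection of the $L^2$ spinors on $S$ onto $H_+$, the closure of the boundary values of holomorphic spinors on $\Sigma$. For a scalar function $f$ on $S$ put $\dot A(f)=Pf|_{H_+}$. For a $2\times2$ matrix function $g$, let $A(g)$ be the operator on $H_+\oplus H_+$ with entries $\dot A(g_{ij})$. The third result of \cite{BP} is a product formula.

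\begin{Theorem}\label{det}
For $g$ as in \eqref{g},
\[
\det\big(A(g)A(g^{-1})\big)=\det\big(A(k_1)A(k_1^{-1})\big)\,\det\big(\dot A(e^{\chi})\dot A(e^{-\chi})\big)^2\,\det\big(A(k_2)A(k_2^{-1})\big).
\]
\end{Theorem}

The original proof works with the cocycle of a central extension. Basor and Pickrell later pointed out that a factorization of $A(g)$ itself simplifies matters \cite[Introduction]{BP2}. We also factor $A(g)$, in a way which does not require splitting $\chi$.

\subsection{Plan of the paper}

Section~\ref{LTF} establishes \eqref{split}, and Section~\ref{proofmain} proves Theorem~\ref{main}. These two sections contain the whole proof of the main theorem. Sections~\ref{proofss} and~\ref{proofdet} treat Theorems~\ref{semistable} and~\ref{det}.

\section{Linear triangular factorization}\label{LTF}

Let $-\tau$ be the Green function of $\Sigma$ with pole at $(0)$, and extend $\tau$ to $\hS$ by $\tau\circ R=-\tau$. The differential $2\partial\tau$ has the poles and residues required of $dk$, and its real part $d\tau$ is exact. Hence $dk=2\partial\tau$. Along $S$ we have $\tau=0$, and the outward normal derivative of $\tau$ is positive by Hopf's lemma. So $dk/i$ restricts to a strictly positive form on $S$. In particular $Z\subset C^\infty(S)$, and
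\[
\langle f_1,f_2\rangle=\frac1{2\pi i}\int_S f_1f_2^*\,dk
\]
is an inner product on $C^s(S)$.

We recall Privalov's theorem \cite[Chapter~III, Section~13]{Z}: if $h$ and $x$ are holomorphic in the open unit disk and $h+\bar x$ extends continuously to $D$ with $C^s$ boundary values, then so do $h$ and $x$. (The cited statement is for $0<s<1$; the other cases follow by differentiation.)

\begin{Proposition}\label{splitting}
$C^s(S)=\A_0^*\oplus Z\oplus\A$.
\end{Proposition}

\begin{proof}
Let $h\in\A$ and $x\in\A_0$, and let $\omega$ be a holomorphic differential on $\hS$. Cauchy's theorem, on $\Sigma$ or on $\Sigma^*$, gives
\[
\int_S hx\,dk=\int_S x\,\omega=\int_S h^*\omega=0 .
\]
So the three spaces are mutually orthogonal. Comparing Euler characteristics gives $\dim Z=\operatorname{genus}(\hS)=\dim H^1(\Sigma^0,\C)$. It therefore suffices to find a linear map $C^s(S)\to H^1(\Sigma^0,\C)$ whose kernel lies in $\A_0^*+\A$.

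Send $f$ to the class of the holomorphic differential $\partial F$, where $F$ is the harmonic extension of $f$ to $\Sigma$. If the class is zero, then $F=h+\bar x$ with $h,x$ holomorphic in $\Sigma^0$ and $x((0))=0$. To see that $h,x\in\A$, identify a collar of a boundary circle with an annulus $\epsilon<|z|\le1$. The negative powers in the Laurent series of $h$ and $x$ sum to functions which are holomorphic across $|z|=1$. After these are subtracted, Privalov's theorem applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Completing a row}

We use Mittag-Leffler's theorem in the following form. Given principal parts at finitely many points of $\Sigma^0$, there is a meromorphic function on $\hS$ with these principal parts and with no other pole except possibly $(\infty)$. This is the vanishing of $H^1(\hS,\mathcal O(n\cdot(\infty)))$ for large $n$ \cite[\S17]{Forster}.

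\begin{Lemma}\label{bezout}
If $c,d\in\A$ have no common zero in $\Sigma$, then $pd-qc=1$ for some $p,q\in\A$.
\end{Lemma}

\begin{proof}
The meromorphic functions on $\hS$ without poles on $S$ form a unital algebra which is closed under $*$. It separates the points of $S$, because meromorphic functions separate points and a M\"obius transformation of the target moves the poles off $S$. By Stone--Weierstrass it is dense in $C(S)$. Choose $\tilde p,\tilde q$ in this algebra so close to $d^*,-c^*$ on $S$ that $\phi=\tilde pd-\tilde qc$, which is then close to $|c|^2+|d|^2$, has no zero on $S$. The functions $p_0=\tilde p/\phi$ and $q_0=\tilde q/\phi$ satisfy $p_0d-q_0c=1$. They are continuous near $S$, have $C^s$ boundary values, and are meromorphic in $\Sigma^0$ with finitely many poles.

At each of these poles $w$, prescribe the principal part of $q_0/d$ if $d(w)\ne0$, and that of $p_0/c$ otherwise. Let $r$ be the function given by Mittag-Leffler's theorem, and put
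\[
p=p_0-rc,\qquad q=q_0-rd .
\]
Then $pd-qc=1$, and only the points $w$ can be poles in $\Sigma$. If $d(w)\neq0$, then $q$ is holomorphic at $w$, and hence so is $p=(1+qc)/d$. Otherwise $c(w)\ne0$ and $p$ is holomorphic at $w$, and hence so is $q=(pd-1)/c$.
\end{proof}

\subsection{The first and third conditions}\label{onethree}

Write $N(f)=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{Proposition}\label{key}
Suppose that the second row $(c,d)$ of $k\in C^s(S,\SL(2,\C))$ has entries in $\A$ with no common zero in $\Sigma$. Then $k=N(X)v$ for a unique $X\in\A_0^*\oplus Z$ and $v\in\SL(2,\A)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{bezout} there is $u\in\SL(2,\A)$ with second row $(c,d)$. The matrix $ku^{-1}$ has second row $(0,1)$ and determinant one, so $k=N(f)u$ with $f\in C^s(S)$. Hence $N(-X)k=N(f-X)u$ lies in $\SL(2,\A)$ exactly when $f-X\in\A$. By Proposition~\ref{splitting}, this holds for exactly one $X\in\A_0^*\oplus Z$.
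\end{proof}

Assume (II.1), and write $k_2=N(X)v$ as in the proposition, with $X=x^*+x_0$. The second row of $v$ is $(c,d)$. So $v((0))$ is upper triangular, with diagonal entries $d((0))^{-1}$ and $d((0))$. Thus (II.3) holds with $a_2=d((0))^{-1}$ and $u_2=\diag(a_2^{-1},a_2)v$, and these choices are forced.

Assume (I.1). Applying the proposition to $Jk_1J$, whose second row is $(b,a)$, gives $k_1=N(X)\tp v$, where $v\in\SL(2,\A)$ has first row $(a,b)$. Since $\A^*=\A_0^*\oplus\C$, the factorizations $k_1=N(Y)\tp v_1$ with $Y\in\A^*\oplus Z$ and $v_1\in\SL(2,\A)$ are exactly
\[
Y=X+t,\qquad v_1=N(-t)\tp v\qquad(t\in\C).
\]
As $a((0))\ne0$, just one value of $t$ makes $v_1((0))$ upper triangular. This gives (I.3), uniquely, with $a_1=a((0))$ and $u_1=\diag(a_1^{-1},a_1)v_1$.

Conversely, (I.3) shows that the first row of $k_1$ is $a_1$ times that of $u_1$, and (II.3) shows that the second row of $k_2$ is $a_2^{-1}$ times that of $u_2$. These rows are holomorphic, vanish nowhere, and have the required values at $(0)$. A matrix in $\SU(2)$ is determined by either of its rows, so (I.1) and (II.1) follow.

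\subsection{The second condition}

We begin with the classical case and $\mathfrak z=z$. Let $F_n$ be the factor in (II.2) which contains $\zeta_n$. For each $m$ the norms $\|F_n-1\|_{C^m}=O(n^m|\zeta_n|)$ are summable. Hence the tails
\[
T_n=\lim_{l\to\infty}F_l\cdots F_{n+1}
\]
exist in $C^\infty(S^1,\SU(2))$, $T_0=k_2$, and $T_n\to1$ uniformly.

Multiply out $F_l\cdots F_{n+1}$, as in \cite[Section~2]{P}. Apart from the scalar $\prod\mathbf a(\zeta_j)$, its second row is $(0,1)$ plus a linear combination of monomials $z^{j_1-j_2+j_3-\cdots}$ with $j_1>j_2>\dots>n$. All these exponents are positive. So the second row $\rho_n$ of $T_n$ extends holomorphically to the disk, and
\[
\rho_0(0)=\Big(0,\prod_{j\ge1}\mathbf a(\zeta_j)\Big),
\]
where the product is positive. By the maximum principle $\rho_n\to(0,1)$ uniformly on $D$, so for some $n$ the row $\rho_n$ has no zero in $D$. The identity
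\[
\rho_0=\rho_nF_n\cdots F_1
\]
extends from the circle to $0<|z|\le1$, where each $F_j$ has determinant one. Thus $\rho_0=(c,d)$ has no zero in $D$, which proves (II.1).

The factors with $n\ge1$ in (I.2) are the matrices $JF_nJ$ with $\zeta_n=\eta_n$. With $c,d$ as just constructed, the first row of $k_1$ is therefore
\[
(a,b)=\mathbf a(\eta_0)\,(d,c)\mat{1}{-\bar\eta_0}{\eta_0}{1}.
\]
It has no zero in $D$, and $a(0)=\mathbf a(\eta_0)d(0)>0$. This proves (I.1). In the classical case $Z=0$, so Section~\ref{onethree} gives (I.3) and (II.3) with $y_0=x_0=0$.

On a general surface, the products in (I.2) and (II.2) are the classical ones composed with $\mathfrak z$. This composition maps the algebra $\A$ of the disk into that of $\Sigma$, preserves values at the basepoints, and commutes with $*$. So it preserves the first and third conditions, with $y_0=x_0=0$. Theorem~\ref{main} is proved. \qed

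\section{Factorization and semistability}\label{proofss}

Let $V$ be the rank two bundle associated to $E(g)$. With the convention of \cite{BP}, a local holomorphic section of $V$ is a pair $(v_+,v_-)$ of holomorphic vector functions on the $\Sigma$ and $\Sigma^*$ sides, continuous up to $S$, with $gv_+=v_-$ on $S$. Local frames along $S$ are supplied by Birkhoff factorization on each boundary circle \cite[Theorem~8.1.2]{PS}. The bundle $E(g)$ is semistable exactly when $V$ has no line subbundle of positive degree \cite{R}.

\begin{proof}[Proof of Theorem \ref{semistable}]
Let $L$ be the line bundle with transition function $e^\chi$. It has degree zero, since $e^\chi$ is homotopic to $1$. Since $(e^\chi)^*=e^{-\chi}$, the rule $(\phi_+,\phi_-)\mapsto(\phi_-^*,\phi_+^*)$ defines an antiholomorphic involution of $L$ covering $R$. Now $k_2\,(d,-c)\tp=(1,0)\tp$, so
\[
g\begin{pmatrix}d\\-c\end{pmatrix}=e^{\chi}\begin{pmatrix}a^*\\b^*\end{pmatrix}.
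\]
The column on the left has no zero in $\Sigma$, and the column on the right has none in $\Sigma^*$. Therefore
\begin{equation}\label{embed}
(\phi_+,\phi_-)\mapsto\big(\phi_+\,(d,-c)\tp,\ \phi_-\,(a^*,b^*)\tp\big)
\end{equation}
embeds $L$ as a subbundle of $V$, with quotient $L^{-1}$. Any line subbundle of $V$ has a nonzero map to $L$ or to $L^{-1}$, so its degree is at most zero.
\end{proof}

\begin{Remark}
The hypothesis on common zeros is necessary. If $a,b$ or $c,d$ have a common zero, then \eqref{embed} is still defined but vanishes somewhere. Its image then spans a line subbundle of positive degree, and $E(g)$ is unstable. In particular, the extension stated in \cite[Section~4.2]{BP}, which allows certain common zeros, can hold only when there are none.
\end{Remark}

\section{Spin Toeplitz operators}\label{proofdet}

In this section $s=\infty$. We use two standard properties of $H_+$. It is invariant under multiplication by $\A$, and $[P,f]$ is Hilbert--Schmidt for $f\in C^\infty(S)$. The second property is what makes the determinants in Theorem~\ref{det} meaningful. It holds because $P$ differs by a smoothing operator from the Hardy projections of the boundary circles; see \cite[Chapter~6 and Section~8.11]{PS} and \cite{Segal}. These properties imply
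\begin{gather}
A(v_1^*mv_2)=A(v_1^*)A(m)A(v_2)\quad\text{for $v_1,v_2\in\SL(2,\A)$ and bounded $m$},\label{outer}\\
\dot A(f_1f_2)-\dot A(f_1)\dot A(f_2)\ \text{ is of trace class for }f_1,f_2\in C^\infty(S).\label{trace}
\end{gather}

Let $\mathcal U$ be the set of operators $B=U(1+K)$ with $U$ unitary and $K$ of trace class, and put
\[
\Delta(B)=\det(BB^*)=|\det(1+K)|^2 .
\]
The set $\mathcal U$ is closed under adjoints and products, and $\Delta(B^*)=\Delta(B)$. The function $\Delta$ is multiplicative, because
\[
U_1(1+K_1)U_2(1+K_2)=U_1U_2(1+U_2^*K_1U_2)(1+K_2).
\]

If $k$ is a smooth $\SU(2)$-valued multiloop, then $A(k^{-1})=A(k)^*$. By \eqref{trace}, this is an inverse of $A(k)$ modulo trace class operators. The index of $A(k)$ is zero because $k$ is homotopic to $1$. So the partial isometry in the polar decomposition of $A(k)$ extends to a unitary operator, and $A(k)\in\mathcal U$. In the same way $T=\dot A(e^\chi)$ lies in $\mathcal U$, and $T^*=\dot A(e^{-\chi})$.

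\begin{proof}[Proof of Theorem \ref{det}]
By Theorem~\ref{main} we can write $k_2=N(X)v_2$ and $k_1^*=v_1^*N(W)$, with $v_1,v_2\in\SL(2,\A)$ and $X,W\in C^\infty(S)$. Multiplying out $2\times2$ matrices gives
\[
A\big(N(W)\diag(e^\chi,e^{-\chi})N(X)\big)=A(N(W))\,M\,A(N(X)),\qquad M=\mat{T}{K}{0}{T^*},
\]
where
\[
K=\dot A(e^\chi X+We^{-\chi})-T\dot A(X)-\dot A(W)T^*
\]
is of trace class by \eqref{trace}. Multiply on the left by $A(v_1^*)$ and on the right by $A(v_2)$. By \eqref{outer}, the result is
\[
A(g)=A(k_1)^*\,M\,A(k_2).
\]
Write $T=U(1+K_1)$ and $T^*=U^*(1+K_2)$, with $U$ unitary and $K_1,K_2$ of trace class. Then
\[
M=\mat{U}{0}{0}{U^*}\mat{1+K_1}{U^*K}{0}{1+K_2},
\]
so $M\in\mathcal U$ and $\Delta(M)=\Delta(T)\Delta(T^*)=\Delta(T)^2$. Hence $\Delta(A(g))=\Delta(A(k_1))\,\Delta(T)^2\,\Delta(A(k_2))$, which is the assertion.
\end{proof}

\end{document}
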